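\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{rema}{Remark}[section]

\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cT{\mathcal{T}}
\def\va{\varepsilon}
\def\dd{\,\mathrm{d}}
\def\Leb{\mathrm{Leb}}
\def\eop{\hfill$\blacksquare$\medskip}

\title{\textbf{Local times of fractional Brownian motions on curves with a given modulus of continuity, an integral test and the critical H\"older class}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the concave moduli of continuity $\omega$ for which the local time of a fractional Brownian motion (fBm) on the graph of $f$ stays bounded as $f$ runs over all curves with modulus $\omega$. The answer is an integral test, valid for every Hurst index $H$ and dimension $d$ with $Hd<1$. For linear Brownian motion it reads $\int_0^1\omega(t)^{1/2}t^{-5/4}\dd t<\infty$. In particular, the supremum over $1/2$-H\"older curves is infinite, however small the H\"older constant. This decides the critical case of a problem of Bass and Burdzy. When the integral diverges and $\omega(t)\le t^H$, we find the logarithm of the rate of explosion up to constants depending on $H$ and $d$ only.
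\end{abstract}

\section{Introduction}

Let $B=(B_t)_{t\ge0}$ be a fractional Brownian motion in $\R^d$ with Hurst index $H$. Thus $B_0=0$ and the coordinates of $B$ are independent centered Gaussian processes whose increments over $[s,t]$ have variance $|t-s|^{2H}$. We assume throughout that
\[
\beta:=1-Hd>0,
\]
which for $d=1$ allows every $H\in(0,1)$. For an interval $I$ and a continuous $f:I\to\R^d$, \emph{the local time of $B$ on the curve $f$ during $I$} is
\[
L_I(f):=\limsup_{\va\to0_+}L^\va_I(f),\qquad
L^\va_I(f):=\frac{1}{v_d\va^d}\,\Leb\{t\in I:|B_t-f(t)|\le\va\},
\]
where $v_d$ is the volume of the unit ball. We drop the index $I$ when $I=[0,1]$. For each deterministic $f$ the upper limit is a.s.\ a finite limit. A curve chosen after seeing the trajectory may collect much more local time, and we ask how regular the curves must be to prevent this.

By a \emph{modulus} we mean a continuous, non-decreasing, concave function $\omega$ on $[0,1]$ which vanishes at $0$ and nowhere else. Put
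\[
\cC_\omega:=\{f:[0,1]\to\R^d:\ |f(t)-f(s)|\le\omega(|t-s|)\text{ for all }s,t\}.
\]
The question whether $\sup_{f\in\cC_\omega}L(f)$ is finite was first studied by Bass and Burdzy \cite{BB1}, for linear Brownian motion and $\omega(t)=t^\alpha$. They showed that the supremum is infinite for $\alpha<1/2$. Their proof of finiteness for $\alpha>1/2$ contained an error; the claim was recovered for $\alpha>5/6$ in \cite{BB2} and, two decades later, for all $\alpha>1/2$ in \cite{BB3}. As far as we know, the critical case $\alpha=1/2$ has remained undecided, and no sharp result is available for $H\ne1/2$.

Two other lines of work are close to this question. Pathwise integration against the local time, in the spirit of Catellier and Gubinelli \cite{CG}, treats all curves at once. With the known H\"older exponents of the local time it needs $\alpha>H+Hd/\min\{1,\beta/(2H)\}$, which for Brownian motion means $\alpha>3/2$. The second line concerns the contact set $\{t:B_t=f(t)\}$ for $d=1$. Balka and Peres \cite{BP} bounded its Hausdorff dimension, and Angel, Balka, M\'ath\'e and Peres \cite{ABMP} its upper Minkowski dimension, by $1-H$, simultaneously for all $f$ which are H\"older of some order larger than $H$. For Brownian motion and a \emph{fixed} $1/2$-H\"older curve the Hausdorff dimension is still at most $1/2$, see \cite{ABPR}.

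In this paper we solve the problem for all $H$, $d$ and $\omega$. For $0<x\le1$ let
\begin{equation}\label{psi}
\psi(x):=\begin{cases}
x^{\beta/(2H)}&\text{if }H>1/(d+2),\\
x\sqrt{\log(e/x)}&\text{if }H=1/(d+2),\\
x&\text{if }H<1/(d+2),
\end{cases}
\end{equation}
and let $\psi(x):=1$ for $x>1$. We prove that, almost surely,
\[
\sup_{f\in\cC_\omega}L(f)<\infty\quad\Longleftrightarrow\quad
\int_0^1\psi\left(\frac{\omega(t)}{t^H}\right)\frac{\dd t}{t}<\infty,
\]
see Theorem \ref{th1}. Theorem \ref{th2} gives the rate of explosion when the integral diverges. It shows, for instance, that a $1/2$-H\"older curve with a small constant $\kappa$ can meet a Brownian trajectory in a set of upper Minkowski dimension $1/2+c\sqrt\kappa$, and that the order $\sqrt\kappa$ is exact.

Our starting point is the method by which Bednorz and {\L}ochowski \cite{BL} prove concentration of the truncated variation of fBm. They view that functional as a supremum of sums of $n$ increments with a penalty proportional to $n$. The weak variance of such a sum is bounded in terms of $n$, and the penalty controls the $n$ which the maximizer uses. We apply the same scheme with $n$ equal to the number of dyadic intervals on which the curve comes close to the trajectory. In our problem this number bounds both the fluctuations and the entropy of the relevant curves, and it is in turn bounded by the local time. From \cite{BL} we also take the device of conditioning on the past across a time gap and then shifting the trajectory, which goes back to \cite{Picard,DLMP}. Counting visited boxes scale by scale is used in \cite{ABP,ABMP}.

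The results are stated in Sect.~\ref{s2}. In Sect.~\ref{s3} we estimate the number of intervals on which a curve is close to $B$. The upper bounds are proved in Sect.~\ref{s4}, and a curve with infinite local time is constructed in Sect.~\ref{s5}. The Appendix contains a weak variance estimate and two lemmas (Lemma A and Lemma B) about local times on a single interval.

\medskip\noindent
{\bf Notation}. The letters $c,C$ denote positive constants which depend on $H$ and $d$ only and may change from line to line; $c_0,C_1,C_2$ keep their values. We write $x\sim y$ if $cx\le y\le Cx$. We put $r_j:=2^{-j}$, and $\cD_j$ is the family of closed dyadic subintervals of $[0,1]$ of length $r_j$, called intervals of generation $j$. They form a binary tree with root $[0,1]$. A \emph{subtree} is a finite family which contains the root and the parent of each of its other members. The left end of $I$ is $s_I$.

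\section{Suprema of local times of fractional Brownian motion over curves}\label{s2}

\subsection{Main results}

Let $N_j(f)$ be the number of $I\in\cD_j$ containing a point $t$ with $B_t=f(t)$, and let
\[
D(r):=\int_r^1\psi\left(\frac{\omega(t)}{t^H}\right)\frac{\dd t}{t},\qquad 0\le r\le1.
\]

\begin{theo}\label{th1}
Let $Hd<1$ and let $\omega$ be a modulus.
\begin{itemize}
\item[(i)] If $D(0)<\infty$, then a.s.\ $L^\va(f)\to L(f)$ as $\va\to0_+$ uniformly in $f\in\cC_\omega$, the functional $L$ is bounded and uniformly continuous on $\cC_\omega$ in the supremum norm, and
\[
\sup_{f\in\cC_\omega}\sup_{j}2^{-j\beta}N_j(f)<\infty.
\]
\item[(ii)] If $D(0)=\infty$, then a.s.\ there exists $f\in\cC_\omega$ with $f(0)=0$ such that
\[
\lim_{\va\to0_+}L^\va(f)=\infty,\qquad\sup_j2^{-j\beta}N_j(f)=\infty.
\]
Moreover, $L$ is a.s.\ unbounded on a deterministic countable family of piecewise linear curves from $\cC_\omega$ which vanish at $0$.
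\end{itemize}
\end{theo}

\begin{theo}\label{th2}
Let $Hd<1$ and let $\omega$ be a modulus such that $\omega(t)\le t^H$ and $D(0)=\infty$. Almost surely, for all sufficiently small $\va$ and all sufficiently large $j$,
\begin{equation}\label{up}
\sup_{f\in\cC_\omega}L^\va(f)\le e^{CD(\va^{1/H})},\qquad
\sup_{f\in\cC_\omega}N_j(f)\le2^{j\beta}e^{CD(r_j)}.
\end{equation}
Almost surely there exists $f\in\cC_\omega$ with $f(0)=0$ such that, for all sufficiently small $\va$ and infinitely many $j$,
\begin{equation}\label{low}
L^\va(f)\ge e^{cD(\va^{1/H})},\qquad N_j(f)\ge2^{j\beta}e^{cD(r_j)}.
\end{equation}
\end{theo}

Theorem \ref{th1}(i) and \eqref{up} are proved in Subsection \ref{s42}. Theorem \ref{th1}(ii) and \eqref{low} are proved in Subsection \ref{s54}.

\begin{coro}
The supremum of $L$ over the $\alpha$-H\"older curves with a given positive constant is a.s.\ finite if $\alpha>H$ and a.s.\ infinite if $\alpha\le H$. If $\omega(t)=t^H(\log(1/t))^{-p}$ near $0$, then the supremum over $\cC_\omega$ is a.s.\ finite if $p>\max\{1,2H/\beta\}$ and a.s.\ infinite otherwise. For linear Brownian motion the condition is $p>2$.
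\end{coro}
{\bf Proof.} Insert these moduli into $D(0)$ and use \eqref{psi}. \eop

\begin{coro}\label{cordim}
Let $\omega(t)=\kappa t^H$, $0<\kappa\le1$. Almost surely, for all sufficiently small $\va$,
\[
\va^{-c\psi(\kappa)}\le\sup_{f\in\cC_\omega}L^\va(f)\le\va^{-C\psi(\kappa)},
\]
and the upper Minkowski dimensions of the contact sets satisfy
\[
\beta+c\psi(\kappa)\le\sup_{f\in\cC_\omega}\overline{\dim}_M\{t\in[0,1]:B_t=f(t)\}\le\beta+C\psi(\kappa).
\]
\end{coro}
{\bf Proof.} Apply Theorem \ref{th2} with $D(r)=\psi(\kappa)\log(1/r)$. \eop

\begin{rema}
For $d=1$, a function with modulus $\omega$ on a subset of $[0,1]$ extends to an element of $\cC_\omega$. Hence, if $D(0)<\infty$, then a.s.\ every set on which $B$ has modulus $\omega$ can be covered by $O(r^{H-1})$ intervals of length $r$. This sharpens the theorem on H\"older restrictions from \cite{ABMP}. By Corollary \ref{cordim}, that theorem fails at the exponent $H$ for every positive H\"older constant.
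\end{rema}

\subsection{Preliminaries to the proofs}\label{s22}

Direct computation from \eqref{psi} gives, for $x>0$, $0<\lambda\le1$ and some $\gamma=\gamma(H,d)>0$,
\begin{equation}\label{psiint}
\psi(x)^2\sim\int_0^1w^{-Hd}\min\{1,x^2w^{-2H}\}\dd w,
\end{equation}
\begin{equation}\label{psireg}
\psi(\lambda x)\ge\lambda\psi(x),\qquad\text{and}\qquad
\psi(\lambda x)\le C\lambda^\gamma\psi(x)\ \text{ if }x\le4.
\end{equation}
Put
\[
\omega_j:=\omega(r_j),\qquad\kappa_j:=\omega_jr_j^{-H},\qquad D_j:=\sum_{i=0}^j\psi(\kappa_i).
\]
Concavity gives $\omega_j\le\omega_{j-1}\le2\omega_j$. Since $\psi$ is non-decreasing, \eqref{psireg} yields $D_j\sim D(r_j)$ for $j\ge1$.

It suffices to prove Theorem \ref{th1} under the assumption
\begin{equation}\label{norm}
\omega(t)\le t^H,\qquad t\in[0,1].
\end{equation}
Indeed, if $D(0)=\infty$, we replace $\omega$ by $\min\{\omega(t),t^H\}$, which does not change $D$. If $D(0)<\infty$, then $\kappa_j\to0$, so for some $r=r_j$ the modulus $\tilde\omega(t)=r^{-H}\omega(rt)$ satisfies \eqref{norm} and has a convergent integral. For $I\in\cD_j$ the process $r^{-H}(B_{s_I+rt}-B_{s_I})$ is an fBm, and $r^{-H}(f(s_I+rt)-B_{s_I})$ belongs to $\cC_{\tilde\omega}$ whenever $f\in\cC_\omega$. We apply the result on each $I\in\cD_j$ and sum. From now on \eqref{norm} is in force.

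We use the representation \cite{MvN}
\[
B_t=c_H\int_{-\infty}^t\left\{(t-u)^{H-1/2}-(-u)_+^{H-1/2}\right\}\dd W_u,
\]
where $W$ is a two-sided Brownian motion in $\R^d$. Let $\cF_t$ be generated by the increments of $W$ up to time $t$. For $0\le s\le t$ the variable
\begin{equation}\label{innov}
B_t-E(B_t|\cF_s)=c_H\int_s^t(t-u)^{H-1/2}\dd W_u
\end{equation}
is independent of $\cF_s$, and its coordinates have variance $c(t-s)^{2H}$.

For deterministic continuous $g$, the process $B-g$ a.s.\ has an occupation density which is jointly continuous in time and space. This is the classical consequence of local nondeterminism \cite{Berman,Pitt,GH}; the proof uses only the absolute values of characteristic functions, so $g$ plays no role in it. Thus $(t,y)\mapsto L_{[s,t]}(g+y)$ is continuous, it is additive in the interval, and $y\mapsto L_I(g+y)$ is the density of the occupation measure of $B-g$ on $I$. We set
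\[
\zeta_I(g,\rho):=\sup_{|y|,|y'|\le\rho}|L_I(g+y)-L_I(g+y')|,\qquad
\chi_I(g,\rho):={\bf 1}\Big\{\min_I|B-g|\le\rho\Big\}.
\]
Note that $\zeta_I=0$ when $\chi_I=0$. Successive conditioning and Lemma A (see Appendix) show that for deterministic continuous curves $g_I$, $I\in\cD_j$, and $0<\rho\le2r_j^H$,
\begin{equation}\label{pen}
\E\exp\sum_{I\in\cD_j}\left(\frac{c\,\zeta_I(g_I,\rho)}{r_j^\beta\psi(\rho r_j^{-H})}-\chi_I(g_I,\rho)\right)\le1.
\end{equation}

A union bound over all curves discretized at generation $j$ would cost $\exp(C2^j)$, although only about $2^{j\beta}$ terms in \eqref{pen} are non-zero. We therefore average over curves instead, as in PAC-Bayesian arguments (see for example \cite{AB}).

\begin{fact}\label{mix}
For each $j$ in some subset of $\N$, let $\pi_j$ be a probability measure on a finite set, and let $Y_j(z)$ be random variables indexed by this set with $\E e^{Y_j(z)}\le1$. Then a.s., for all sufficiently large $j$ and all sets $G$ with $\pi_j(G)>0$,
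\[
\min_{z\in G}Y_j(z)\le j+\log\frac1{\pi_j(G)}.
\]
\end{fact}
{\bf Proof.} By Markov's inequality and the Borel--Cantelli lemma, $\int e^{Y_j}\dd\pi_j\le e^j$ for all large $j$. The integral is at least $\pi_j(G)\exp(\min_GY_j)$. \eop

The set $G$ may depend on the trajectory of $B$, and in our applications it will.

\section{Numbers of intervals on which a curve is close to fBm}\label{s3}

\subsection{Active intervals and their types}

In this section $f$ is any curve with $|f(t)-f(s)|\le|t-s|^H$. Let $a:=8/(1-2^{-H})\ge16$. A dyadic interval $I$ is \emph{active} for $f$ if it is the root or if
\[
\min_I|B-f|\le a|I|^H.
\]
The active intervals of generations at most $j$ form a subtree $\cT_j(f)$. For $j\ge1$ we define
\[
n_j(f):=\#\cT_j(f)+j,\qquad\nu_j(f):=2^{-j\beta}n_j(f).
\]
Clearly,
\begin{equation}\label{triv}
N_j(f)\le n_j(f),\qquad\nu_{j+1}(f)\le3\nu_j(f).
\end{equation}

An active interval need not contribute much occupation time, because $B$ may pass the curve quickly. To measure this effect, for $I=[s,s+r]$ with $s\ge r$ consider the prediction $\hat B_I(t):=E(B_t|\cF_{s-r})$, which is smooth on $I$, and put
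\[
\Xi_I:=r^{-H}\sup_I|B-\hat B_I|+r^{2-H}\sup_I|\hat B_I''|,\qquad V_I:=r^{1-H}|\hat B_I'(s)|.
\]
By Taylor's formula,
\begin{equation}\label{taylor}
|B_t-\hat B_I(s)-(t-s)\hat B_I'(s)|\le\Xi_Ir^H,\qquad t\in I.
\end{equation}
Fix $K\ge a$. An active interval is \emph{$K$-wild} if $s_I=0$ or $\Xi_I>K$. An active interval which is not $K$-wild is \emph{$K$-steep} if $V_I>K^2$ and \emph{$K$-flat} if $V_I\le K^2$.

If $t,t'\in I$ both satisfy $|B-f|\le ar^H$, then $|B_t-B_{t'}|\le3Kr^H$. For $I$ not wild, \eqref{taylor} then gives $|t-t'|V_I\le5Kr$. Hence
\begin{equation}\label{steep}
\mathrm{diam}\{t\in I:|B_t-f(t)|\le ar^H\}<5r/K\qquad\text{if $I$ is $K$-steep}.
\end{equation}
On a flat interval the oscillation of $B$ is at most $(K^2+2K)r^H$, so
\begin{equation}\label{flat}
\sup_I|B-f|\le2K^2r^H\qquad\text{if $I$ is $K$-flat}.
\end{equation}

\subsection{Estimates of the number of wild intervals}

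The next fact is a version, for trees, of the bound on penalized sums of increments in \cite{BL}. No curve appears in its proof.

\begin{fact}\label{wild}
There is a constant $C_1$ such that for each $K\ge a$, almost surely, for all sufficiently large $j$ and all $f$, the number of $K$-wild intervals in $\cD_j$ is at most $C_1n_j(f)/K$.
\end{fact}
{\bf Proof.} Let $\cT$ be a deterministic subtree with $n$ elements, and let $S_j(\cT)$ be the sum of $\Xi_I$ over $I\in\cT\cap\cD_j$ with $s_I>0$. In the Appendix we show that $S_j(\cT)$ is the supremum of a centered Gaussian process, with mean at most $Cn$ and weak variance at most $Cn$. Such a supremum, with weak variance $\sigma^2$, exceeds its mean by $u$ with probability at most $\exp(-u^2/(2\sigma^2))$, by the Gaussian concentration inequality \cite[Theorem 7.1]{Ledoux}. So, for $C$ large enough,
\[
\P\big(S_j(\cT)>C(n+j)\big)\le e^{-2n-j}.
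\]
There are at most $4^n$ subtrees with $n$ elements, and $\sum_{j,n}4^ne^{-2n-j}<\infty$. Thus a.s.
\[
\sup_\cT\big(S_j(\cT)-C\,\#\cT\big)\le Cj
\]
for all large $j$. Taking $\cT=\cT_j(f)$, we see that there are at most $1+Cn_j(f)/K$ wild intervals in $\cD_j$. Finally, $1\le n_j(f)/K$ for $j\ge K$. \eop

\subsection{Active intervals and occupation times}

\begin{fact}\label{count}
There exist $q\in\N$ and $A\ge1$, depending on $H$ and $d$ only, such that almost surely, for all sufficiently large $j$ and all $f$,
\begin{equation}\label{rec}
\nu_{j+q}(f)\le\tfrac12\nu_j(f)+CL^{Ar_j^H}(f).
\end{equation}
\end{fact}
{\bf Proof.} Choose $q$ with $(2q+2)2^{-q\beta}\le1/2$, and put
\[
K:=\max\{a,\,5\cdot2^q,\,2^{q+1}C_1\},\qquad A:=2K^2.
\]
By \eqref{steep}, a steep interval from $\cD_j$ has at most two active descendants in each of the next $q$ generations. Any interval has fewer than $2^{q+1}$ descendants in these generations altogether. Let $F$ be the number of flat intervals in $\cD_j$. Using Fact \ref{wild} and $j+q\le(2q+1)j$, we get
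\[
n_{j+q}(f)\le(2q+1)n_j(f)+2^{q+1}\big(C_1n_j(f)/K+F\big)\le(2q+2)n_j(f)+2^{q+1}F.
\]
By \eqref{flat}, $Fr_j\le v_d(Ar_j^H)^dL^{Ar_j^H}(f)$, that is, $2^{-j\beta}F\le CL^{Ar_j^H}(f)$. Multiplying by $2^{-(j+q)\beta}$ we obtain \eqref{rec}. \eop

\section{Upper estimates of local times and their uniform convergence}\label{s4}

\subsection{Local times on step approximations of a curve}

For $f\in\cC_\omega$ let $\bar f_j$ be the step function equal to $f(s_I)$ in the interior of each $I\in\cD_j$, and let
\[
\Lambda_j(f):=\sum_{I\in\cD_j}L_I\big(f(s_I)\big).
\]
Only local times of $B$ at constant levels appear here. Hence a.s.\ each $\Lambda_j$ is bounded and uniformly continuous on $\cC_\omega$, and $y\mapsto\Lambda_j(f+y)$ is the occupation density of $B-\bar f_j$.

\begin{fact}\label{step}
Almost surely, for all sufficiently large $j$ and all $f\in\cC_\omega$,
\[
|\Lambda_j(f)-\Lambda_{j-1}(f)|\le C\psi(\kappa_j)\nu_j(f).
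\]
\end{fact}
{\bf Proof.} If $|f(0)|>\max_{[0,1]}|B|+1$, then all $\Lambda_j(f)$ vanish. So it is enough to consider curves with $|f(0)|\le N$, for each fixed $N\in\N$.

Let $\Gamma_i:=(\omega_i/\sqrt d)\Z^d$. For $I\in\cD_i$ let $z_I(f)$ be a point of $\Gamma_i$ nearest to $f(s_I)$, so that $|z_I(f)-f(s_I)|\le\omega_i/2$. If $I'$ is the parent of $I$, then $|f(s_I)-f(s_{I'})|\le\omega_i$ and therefore $|z_I(f)-z_{I'}(f)|\le3\omega_i$.

We define a probability measure $\pi_j$ on labellings $z=(z_I)$ of the intervals of generations at most $j$. The label of the root is uniform on $\{x\in\Gamma_0:|x|\le N+1\}$. Given the earlier generations, the labels of generation $i$ are independent, each uniform on the points of $\Gamma_i$ within distance $3\omega_i$ of the label of the parent. There are at most $C$ such points. Let $Y_j(z)$ be the sum in \eqref{pen} with $g_I\equiv z_I$ and $\rho=2\omega_j$.

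Fix $f$, and let $G$ be the set of labellings in the support of $\pi_j$ which agree with $z(f)$ on $\cT_j(f)$. It contains $z(f)$. Since $\cT_j(f)$ is a subtree, $\log(1/\pi_j(G))\le Cn_j(f)$ as soon as $j$ exceeds the logarithm of the number of labels of the root.

Let $z\in G$ and let $I\in\cD_j$ be inactive. Let $I^*\supset I$ be the largest inactive dyadic interval containing $I$, and let $i\ge1$ be its generation. The parent of $I^*$ is active, so its label is within $\frac32\omega_{i-1}\le3\omega_i$ of $f(t)$ for all $t\in I^*$. By \eqref{norm}, for $t\in I$,
\[
|z_I-f(t)|\le3\omega_i+3\sum_{l=i}^j\omega_l\le\tfrac34ar_i^H,
\qquad\text{hence}\qquad|B_t-z_I|>\tfrac14ar_i^H>2\omega_j.
\]
Thus inactive intervals contribute nothing to $Y_j(z)$. It follows that $Y_j$ is constant on $G$, and that at most $n_j(f)$ of the indicators $\chi_I$ are non-zero. Fact \ref{mix} and \eqref{psireg} now give, for all large $j$ and all $f$,
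\[
\sum_{I\in\cD_j}\zeta_I\big(z_I(f),2\omega_j\big)\le Cr_j^\beta\psi(2\kappa_j)n_j(f)\le C\psi(\kappa_j)\nu_j(f).
\]
To finish, write
\[
\Lambda_j(f)-\Lambda_{j-1}(f)=\sum_{I\in\cD_j}\big\{L_I(f(s_I))-L_I(f(s_{I'}))\big\},
\]
and note that $f(s_I)$ and $f(s_{I'})$ both lie within $2\omega_j$ of $z_I(f)$. \eop

\subsection{Proofs of Theorem \ref{th1}(i) and of the estimates (\ref{up})}\label{s42}

Let $M_j:=\sup_{f\in\cC_\omega}\Lambda_j(f)$ and $\bar\nu_j:=\sup_{f\in\cC_\omega}\nu_j(f)$. Both are finite. The class $\cC_\omega$ is invariant under adding constants and $|f-\bar f_j|\le r_j^H$. Therefore, for $\va\ge r_j^H$,
\begin{equation}\label{LM}
L^\va(f)\le\frac1{v_d\va^d}\int_{|y|\le2\va}\Lambda_j(f+y)\dd y\le2^dM_j.
\end{equation}
By Facts \ref{count} and \ref{step}, there is an a.s.\ finite $j_0$ such that for $j\ge j_0$,
\[
\bar\nu_{j+q}\le\tfrac12\bar\nu_j+CM_j,\qquad M_{j+1}\le M_j+C\psi(\kappa_{j+1})\bar\nu_{j+1}.
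\]
Put $M_j^*:=\max_{j_0\le i\le j}M_i+\max_{j_0\le i<j_0+q}\bar\nu_i$. Iterating the first inequality gives $\bar\nu_{j+1}\le CM_j^*$. The second then gives $M^*_{j+1}\le(1+C\psi(\kappa_{j+1}))M_j^*$. Consequently, for an a.s.\ finite random variable $Z$,
\begin{equation}\label{growth}
M_j+\bar\nu_j\le Ze^{CD_j},\qquad j\ge1.
\end{equation}
If $D(0)=\infty$, then \eqref{growth}, \eqref{LM} and \eqref{triv} yield \eqref{up}; the factor $Z$ is absorbed by enlarging $C$.

Assume now that $D(0)<\infty$. Then $M_j$ and $\bar\nu_j$ are bounded, and the assertion about $N_j$ follows from \eqref{triv}. By Fact \ref{step}, $\Lambda_j$ converges uniformly on $\cC_\omega$ to a functional $\Lambda$, which is therefore bounded and uniformly continuous. For continuous, compactly supported $\varphi$ we may pass to the limit in
\[
\int_0^1\varphi\big(B_t-\bar f_j(t)\big)\dd t=\int_{\R^d}\varphi(y)\Lambda_j(f+y)\dd y.
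\]
So $y\mapsto\Lambda(f+y)$ is the occupation density of $B-f$, and $L^\va(f)$ is the average of $\Lambda(f+y)$ over $|y|\le\va$. By uniform continuity, $L^\va\to\Lambda$ uniformly on $\cC_\omega$, and $L=\Lambda$. \eop

\section{A curve with infinite local time}\label{s5}

In this section $D(0)=\infty$.

\emph{Outline}. We start from the zero curve and go through a sparse sequence of generations. On each interval of the current generation $j$ we add a tent of height comparable to $\omega_j$ whenever this increases the local time. We show that the number of flat intervals is at least $c2^{j\beta}$ times the current local time, and that the number of intervals on which the gain is at least $cr_j^\beta\psi(\kappa_j)$ obeys a bound of the same form. So the local time is multiplied by at least $1+c\psi(\kappa_j)$. The current curve depends on the whole trajectory, but Fact \ref{mix} allows us to treat it as deterministic, at a cost which is small when the generations are far apart.

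\subsection{Choice of generations and construction of the curve}

Let $\eta:=\min\{H,1-H\}/2$. Call $j\ge0$ a \emph{peak} if $\kappa_i\le2^{\eta|i-j|}\kappa_j$ for all $i\ge0$. For given $i$, let $j(i)$ maximize $\kappa_j2^{-\eta|i-j|}$; the maximum exists since $0<\kappa_j\le1$. By the triangle inequality $j(i)$ is a peak. Moreover, $\kappa_i\le2^{-\eta|i-j(i)|}\kappa_{j(i)}$, so \eqref{psireg} gives
\[
\psi(\kappa_i)\le C2^{-\gamma\eta|i-j(i)|}\psi(\kappa_{j(i)}).
\]
Sum this over $i\le j$. The terms with $j(i)>j$ add up to at most $C$. Hence $D_j$ is at most $C$ plus $C$ times the sum of $\psi(\kappa_l)$ over the peaks $l\le j$. In particular, there are infinitely many peaks.

Let $m\in\N$ be a number to be chosen later, depending on $H$ and $d$ only. Let $j_1$ be the first peak, and let $j_{k+1}$ be the first peak not smaller than $j_k+m$. Every peak $l$ lies in some $[j_k,j_k+m)$, and then $\psi(\kappa_l)\le2^{\eta m}\psi(\kappa_{j_k})$. Thus
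\begin{equation}\label{sparse}
D_j\le C+Cm2^{\eta m}\sum_{l=1}^k\psi(\kappa_{j_l})\qquad\text{for }j\le j_{k+1}.
\end{equation}

For an interval $I=[s,s+r]$ let $b_I(t):=r^{-1}\min\{t-s,s+r-t\}\,e_1$ on $I$ and $b_I:=0$ elsewhere, where $e_1$ is the first basis vector. For labels $z_I\in\{0,1\}$ put
\[
f_z^k:=\theta\sum_{l=1}^k\omega_{j_l}\sum_{I\in\cD_{j_l}}z_Ib_I,\qquad k=0,1,\ldots,\infty.
\]
The increment of $f_z^k$ over a time $h$ is at most $\theta\sum_l\omega_{j_l}\min\{1,h/r_{j_l}\}$. For peaks $i<j$ we have
\[
\omega_j\le2^{-(H-\eta)(j-i)}\omega_i,\qquad\omega_i/r_i\le2^{-(1-H-\eta)(j-i)}\omega_j/r_j.
\]
So the terms with $r_{j_l}\le h$ add up to at most $C$ times the first of them, and the terms with $r_{j_l}>h$ to at most $C$ times the last of them. Each term is at most $\omega(h)$, by monotonicity and concavity of $\omega$. We may therefore fix $\theta=\theta(H)\in(0,1)$ so that
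\begin{equation}\label{theta}
f_z^k\in\cC_\omega\ \text{ for all }z,k,\qquad\text{and}\qquad\theta\sum_{l\ge j}\omega_l\le\tfrac14r_j^H\ \text{ for all }j.
\end{equation}
The curves $f_z^k$ with finite $k$ form a deterministic countable family of piecewise linear curves. Hence a.s.\ all of them have the continuity properties described in Subsection \ref{s22}.

We now choose the labels. Put $f^0:=0$. Given $f^k$, for $I\in\cD_{j_{k+1}}$ let
\[
\xi_I:=L_I\big(f^k+\theta\omega_{j_{k+1}}b_I\big)-L_I(f^k),\qquad z_I^*:={\bf 1}\{\xi_I>0\},
\]
and let $f^{k+1}:=f^{k+1}_{z^*}$. Labels in the other generations are irrelevant and are set to $0$. Write
\[
f:=f^\infty_{z^*},\qquad\ell_k:=L(f^k),\qquad\nu_j:=\nu_j(f).
\]
Then
\begin{equation}\label{gain}
\ell_{k+1}=\ell_k+\sum_{I\in\cD_{j_{k+1}}}(\xi_I)_+.
\end{equation}

We have $\ell_0>0$ a.s. Indeed, $L(0)$ has positive mean, and by self-similarity $\P(L_{[0,t]}(0)>0)$ does not depend on $t$. So the event that $L_{[0,t]}(0)>0$ for all $t>0$ has positive probability. This event is invariant under scaling, and the stationary Gaussian process $e^{-Ht}B_{e^t}$ is ergodic because its covariance tends to $0$. Hence the probability equals $1$.

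The following observation will be used twice. Let $\pi_{j_k}$ be the uniform measure on $\{0,1\}$-labellings of the generations at most $j_k$, and let $G_k$ be the set of labellings which agree with $z^*$ on $\cT_{j_k}(f)$. Then
\begin{equation}\label{cost}
j_k+\log\big(1/\pi_{j_k}(G_k)\big)\le n_{j_k}(f)=2^{j_k\beta}\nu_{j_k},
\end{equation}
and for $z\in G_k$ and $I\in\cD_{j_k}$,
\begin{equation}\label{agree}
f_z^k=f^k\text{ on }I\ \text{ if $I$ is active for }f,\qquad
\min_I|B-f_z^k|>r_{j_k}^H\ \text{ otherwise}.
\end{equation}
The first assertion holds because all ancestors of an active interval are active. For the second, let $i$ be the generation of the largest inactive dyadic interval containing $I$. On $I$ the curves $f_z^k$ and $f$ have the same tents of generations below $i$. By \eqref{theta} they differ there by at most $r_i^H/4$, while $|B-f|>ar_i^H$.

\subsection{Comparison of local times with numbers of active intervals}

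From now on all statements hold a.s.\ for sufficiently large $k$. Until $m$ is fixed, the constants do not depend on it.

Let $\delta\in(0,1)$. Apply Fact \ref{mix} to the sums in \eqref{pen} with $j=j_k$, $g_I=f_z^k$ and $\rho=\delta r_{j_k}^H$. By \eqref{agree}, the sum is constant on $G_k$ and only active intervals contribute to it. Together with \eqref{cost} this gives
\begin{equation}\label{osc}
\sup_{|y|\le\delta r_{j_k}^H}|L(f^k+y)-\ell_k|\le C\psi(\delta)\nu_{j_k},
\end{equation}
with $C$ independent of $\delta$.

Let $m_1$ be the least integer with $2A2^{-m_1H}\le\delta$, and assume that $m\ge m_1$. For $j_k+m_1\le j\le j_{k+1}$ we have $|f-f^k|\le r_j^H/4$ and $2Ar_j^H\le\delta r_{j_k}^H$. So \eqref{osc} implies
\[
L^{Ar_j^H}(f)\le2^dL^{2Ar_j^H}(f^k)\le2^d\big(\ell_k+C\psi(\delta)\nu_{j_k}\big).
\]
We insert this into \eqref{rec} and iterate from $j_{k+1}$ down to a generation in $[j_k+m_1,j_k+m_1+q)$. For the remaining generations we use \eqref{triv}. The result is
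\begin{equation}\label{iter}
\nu_{j_{k+1}}\le C_2\ell_k+\Big(C_2\psi(\delta)+3^{m_1+q}2^{-\lfloor(m-m_1)/q\rfloor}\Big)\nu_{j_k},
\end{equation}
where $C_2\ge1$ depends on $H,d$ only and is not smaller than the constant in \eqref{osc}.

Fix $\delta$ so that $C_2^2\psi(\delta)\le1/6$. This also fixes $m_1$. We require that $3^{m_1+q}2^{-\lfloor(m-m_1)/q\rfloor}\le1/3$. Then \eqref{iter} gives $\nu_{j_{k+1}}\le C_2\ell_k+\nu_{j_k}/2$. The sequence $(\ell_k)$ is non-decreasing and positive, so for large $k$,
\begin{equation}\label{nuell}
\max\{\nu_{j_k},\nu_{j_{k+1}}\}\le3C_2\ell_k.
\end{equation}
Returning to \eqref{osc}, we get $L(f^k+y)\ge\ell_k/2$ for $|y|\le\delta r_{j_k}^H$. Therefore
\begin{equation}\label{occ}
L^{r_j^H}(f)\ge2^{-d}L^{r_j^H/2}(f^k)\ge2^{-d-1}\ell_k,\qquad j_k+m_1\le j\le j_{k+1}.
\end{equation}

\subsection{Estimates of the gain in one step}

Write $j=j_{k+1}$ and $r=r_j$. For $K\ge a$ let $F$ be the number of intervals in $\cD_j$ which are $K$-flat for $f$. By \eqref{occ}, \eqref{steep}, Fact \ref{wild} and \eqref{nuell},
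\[
c2^{j\beta}\ell_k\le r^{-1}\Leb\{t\in[0,1]:|B_t-f(t)|\le r^H\}
\le F+\frac{C_1+5}{K}\,3C_22^{j\beta}\ell_k.
\]
We fix $K=K(H,d)$ so large that this implies
\begin{equation}\label{manyflat}
F\ge c2^{j\beta}\ell_k.
\end{equation}

Let $z$ be a deterministic labelling. The curve $f_z^k$ is affine on each $I\in\cD_j$. For such $I$ with $s_I>0$ consider the events
\[
U_I(z):=\Big\{\max_{l=0,1,2}r^{l-H}\sup_I\big|(\hat B_I-f_z^k)^{(l)}\big|\le3K^2\Big\}\in\cF_{s_I-r},
\]
\[
S_I(z):=\Big\{L_I(f_z^k+\theta\omega_jb_I)-L_I(f_z^k)\ge c_0r^\beta\psi(\theta\kappa_j)\Big\}\in\cF_{s_I+r},
\]
where $c_0$ comes from Lemma B (see Appendix). That lemma provides $p=p(H,d)>0$ such that $\P(S_I(z)|\cF_{s_I-r})\ge p$ on $U_I(z)$. Since $e^{p/2}(1-p(1-e^{-2}))\le1$,
\[
E\Big(\exp\big(\tfrac p2{\bf 1}_{U_I(z)}-2\cdot{\bf 1}_{S_I(z)}\big)\Big|\cF_{s_I-r}\Big)\le1.
\]
We condition successively along the even-numbered intervals and, separately, along the odd-numbered ones. The Cauchy--Schwarz inequality then gives $\E e^{Y_{j_k}(z)}\le1$ for
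\[
Y_{j_k}(z):=\sum_{I\in\cD_j,\,s_I>0}\Big(\tfrac p4{\bf 1}_{U_I(z)}-{\bf 1}_{S_I(z)}\Big).
\]

Now let $z\in G_k$. If $I$ is $K$-flat for $f$, then $f_z^k=f^k$ on $I$, by \eqref{agree}. Moreover, on $I$ we have
\[
|\hat B_I-f^k|\le(2K^2+K+1)r^H,\quad|(\hat B_I-f^k)'|\le(K^2+K+1)r^{H-1},\quad|\hat B_I''|\le Kr^{H-2},
\]
by \eqref{flat}, \eqref{theta} and \eqref{norm}. So $U_I(z)$ occurs for every $K$-flat $I$.

Next, by \eqref{agree}, $S_I(z)$ can occur only inside an active interval of generation $j_k$, since elsewhere both local times vanish. Inside such an interval it coincides with $S_I(z^*)$. Let $T$ be the number of $I\in\cD_j$ with $s_I>0$ and $\xi_I\ge c_0r^\beta\psi(\theta\kappa_j)$. We have shown that $Y_{j_k}(z)\ge pF/4-T$ for all $z\in G_k$.

Fact \ref{mix}, \eqref{cost}, \eqref{nuell} and \eqref{manyflat} now yield
\[
T\ge\tfrac p4F-2^{j_k\beta}\nu_{j_k}\ge\big(c-3C_22^{-m\beta}\big)2^{j\beta}\ell_k.
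\]
We finally fix $m$ so that it meets the earlier requirements and the last bracket is positive. From here on constants may depend on $m=m(H,d)$. By \eqref{gain} and \eqref{psireg}, a.s.\ for all large $k$,
\begin{equation}\label{mult}
T\ge c2^{j_{k+1}\beta}\ell_k,\qquad\ell_{k+1}\ge\big(1+c\psi(\kappa_{j_{k+1}})\big)\ell_k.
\end{equation}

\subsection{Proofs of Theorem \ref{th1}(ii) and of the estimates (\ref{low})}\label{s54}

Since $\psi\le1$, $\ell_0>0$ and $D_j\to\infty$, it follows from \eqref{mult} and \eqref{sparse} that for large $k$,
\begin{equation}\label{ell}
\ell_k\ge\exp(cD_{j_{k+1}}).
\end{equation}
In particular, $L$ is a.s.\ unbounded on the countable family $\{f_z^k:k<\infty\}$.

The function $\va\mapsto\va^dL^\va(f)$ is non-decreasing. Hence \eqref{occ} extends, with a smaller constant, to
\[
L^\va(f)\ge c\ell_k,\qquad r_{j_{k+1}}^H\le\va\le r_{j_k}^H.
\]
Together with \eqref{ell} this proves the first estimate in \eqref{low}.

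Let $I\in\cD_{j_{k+1}}$ and $\xi_I>0$. Then $L_I(f^{k+1})>0$. By construction $L_I(f^l)$ does not decrease for $l\ge k+1$, so each of the functions $B-f^l$, $l\ge k+1$, has a zero in $I$. As $I$ is compact and $f^l\to f$ uniformly, $B-f$ has a zero in $I$ as well. Thus $N_{j_{k+1}}(f)\ge T$, and the second estimate in \eqref{low} follows from \eqref{mult} and \eqref{ell}. The remaining assertions of Theorem \ref{th1}(ii) follow from \eqref{low}. \eop

\section*{Appendix}

\subsection*{Weak variance of sums of the variables $\Xi_I$}

Let $\mathcal A\subset\cD_j$ consist of at most $n$ intervals with $s_I>0$, and let $r=r_j$. For $t\in I=[s,s+r]$,
\[
B_t-\hat B_I(t)=c_H\int_{s-r}^t(t-u)^{H-1/2}\dd W_u,\qquad
\hat B_I''(t)=c_H'\int_{-\infty}^{s-r}(t-u)^{H-5/2}\dd W_u,
\]
where $c_H'=c_H(H-\frac12)(H-\frac32)$. Both are continuous Gaussian processes on $I$. By scaling and stationarity the law of $\Xi_I$ does not depend on $I$. Hence $\E\sum_{I\in\mathcal A}\Xi_I\le Cn$.

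Choosing two times and two unit vectors for every $I$, we represent $\sum_{I\in\mathcal A}\Xi_I$ as a supremum of Wiener integrals. The standard deviation of a Wiener integral is its largest value when $\mathrm{d}W_u$ is replaced by $h(u)\dd u$ with $\|h\|_{L^2(\R)}\le1$. Let $\Xi_I(h)$ be the value of $\Xi_I$ after this replacement. The Cauchy--Schwarz inequality on each of the intervals $I-lr$ gives
\[
\Xi_I(h)\le C\sum_{l\ge0}(1+l)^{H-5/2}\|h\|_{L^2(I-lr)}.
\]
The coefficients are summable, so Young's convolution inequality gives $\sum_I\Xi_I(h)^2\le C$. Thus $\sum_{I\in\mathcal A}\Xi_I(h)\le C\sqrt n$. The weak variance, that is, the largest variance of the Wiener integrals involved, is therefore at most $Cn$.

\subsection*{Lemmas A and B}

\subsubsection*{Lemma A}

{\bf Lemma A.} {\em Let $I=[s,s+r]$, $s\ge0$, and let $g,\tilde g$ be deterministic continuous curves on $I$.
\begin{itemize}
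\item[(i)] If $|g-\tilde g|\le\rho$ on $I$, $\rho>0$, then for every stopping time $\tau$ with values in $I$ and $k\in\N$,
\[
\P\Big(|L_{[\tau,s+r]}(g)-L_{[\tau,s+r]}(\tilde g)|\ge Ck\,r^\beta\psi(\rho r^{-H})\Big|\cF_\tau\Big)\le2^{-k}.
\]
\item[(ii)] If $0<\rho\le2r^H$, then
\[
E\left(\exp\left(\frac{c\,\zeta_I(g,\rho)}{r^\beta\psi(\rho r^{-H})}-\chi_I(g,\rho)\right)\bigg|\cF_s\right)\le1.
\]
\end{itemize}}

\noindent{\bf Proof.} Put $Q_t:=L_{[s,t]}(g)-L_{[s,t]}(\tilde g)$. This is a continuous adapted process. Fix a deterministic $t\in I$ and let $X_u:=B_{t+u}-E(B_{t+u}|\cF_t)$. For $\lambda,\mu\in\R^d$ and $u,w>0$ let $\sigma$ be the standard deviation of
\[
\lambda\cdot X_u+\mu\cdot X_{u+w}=(\lambda+\mu)\cdot X_u+\mu\cdot(X_{u+w}-X_u).
\]
Conditioning on $\cF_{t+u}$ and using \eqref{innov}, we get $\sigma\ge c|\mu|w^H$. The last summand above has standard deviation at most $|\mu|w^H$, so $c|\lambda+\mu|u^H\le\sigma+|\mu|w^H\le C\sigma$. Thus
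\[
\sigma^2\ge c\big(|\lambda+\mu|^2u^{2H}+|\mu|^2w^{2H}\big).
\]
Let $\phi(\lambda):=\min\{1,\rho|\lambda|\}$. Then $|e^{-i\lambda\cdot g}-e^{-i\lambda\cdot\tilde g}|\le2\phi(\lambda)$. From $\phi(\lambda)\le\phi(\lambda+\mu)+\phi(\mu)$ we get $\phi(\lambda)\phi(\mu)\le2\phi(\lambda+\mu)^2+2\phi(\mu)^2$.

Smooth the two local times in space with a Gaussian kernel, apply Fourier inversion, and remove the smoothing by Fatou's lemma. Taking $\lambda+\mu$ as a new variable, again called $\lambda$, we obtain
\begin{align*}
E\big((Q_{s+r}-Q_t)^2\big|\cF_t\big)
&\le C\int_0^r\!\!\int_0^r\!\!\int_{\R^{2d}}\big(\phi(\lambda)^2+\phi(\mu)^2\big)
e^{-c|\lambda|^2u^{2H}-c|\mu|^2w^{2H}}\dd\lambda\dd\mu\dd u\dd w\\
&\le C\int_0^ru^{-Hd}\dd u\int_0^rw^{-Hd}\min\{1,\rho^2w^{-2H}\}\dd w\ \le\ R^2,
\end{align*}
where $R:=Cr^\beta\psi(\rho r^{-H})$ and we used \eqref{psiint}. It follows that $E(|Q_{s+r}-Q_\tau|\,|\cF_\tau)\le R$ for stopping times with finitely many values in $I$. By approximation from above and Fatou's lemma, the same holds for all stopping times with values in $I$.

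The rest of (i) is the John--Nirenberg argument (see \cite{Le} for its use for stochastic processes). Let $\tau_0:=\tau$, and let $\tau_{k+1}$ be the first time in $I$ after $\tau_k$ at which $|Q-Q_{\tau_k}|=4R$, or $\infty$ if there is none. On $\{\tau_k<\infty\}$,
\[
4R\,\P(\tau_{k+1}<\infty|\cF_{\tau_k})\le E\big(|Q_{\tau_{k+1}\wedge(s+r)}-Q_{\tau_k}|\,\big|\cF_{\tau_k}\big)\le2R.
\]
So $\P(\tau_k<\infty|\cF_\tau)\le2^{-k}$. Since $|Q_{s+r}-Q_\tau|\ge4Rk$ implies $\tau_k<\infty$, (i) follows.

For (ii), let $\tau$ be the first time in $I$ at which $|B-g|\le\rho$, and $\tau:=s+r$ if there is none. Then $\chi_I$ is $\cF_\tau$-measurable, and $L_I(g+y)=L_{[\tau,s+r]}(g+y)$ for $|y|\le\rho$. Let $\|\cdot\|$ be the Orlicz norm associated with $e^x-1$, under the conditional law given $\cF_\tau$. By (i),
\[
\|L_I(g+y)-L_I(g+y')\|\le Cr^\beta\psi(|y-y'|r^{-H}),\qquad|y|,|y'|\le\rho.
\]
The norm of the maximum of $N$ variables is at most $C\log(1+N)$ times the largest of their norms \cite[Lemma 2.2.2]{VW}. We chain along $2^{-k}\rho$-nets of the ball, which have at most $C2^{kd}$ points. By continuity in $y$ and \eqref{psireg},
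\[
\|\zeta_I(g,\rho)\|\le Cr^\beta\sum_{k\ge0}(k+1)\psi(2^{1-k}\rho r^{-H})\le Cr^\beta\psi(\rho r^{-H}).
\]
Hence, for small $c$, the conditional expectation given $\cF_\tau$ of the exponential in (ii) is at most $2/e$ on $\{\chi_I=1\}$. On $\{\chi_I=0\}$ the exponential equals $1$. \eop

\subsubsection*{Lemma B}

{\bf Lemma B.} {\em There exists $c_0=c_0(H,d)>0$ with the following property. For every $K>0$ there is $p=p(K,H,d)>0$ such that for $I=[s,s+r]$ with $s\ge r$, $\kappa\in(0,1]$ and deterministic affine $g$,
\[
\P\Big(L_I(g+\kappa r^Hb_I)-L_I(g)\ge c_0r^\beta\psi(\kappa)\Big|\cF_{s-r}\Big)\ge p
\]
on the event $\max_{l=0,1,2}r^{l-H}\sup_I|(\hat B_I-g)^{(l)}|\le K$.}

\medskip\noindent{\bf Proof.} We first work on $J=[1,2]$ and average over levels. Let
\[
\xi(y):=L_J(y+\kappa b_J)-L_J(y),\qquad y\in\R^d.
\]
This function is the difference of the occupation densities of $B-\kappa b_J$ and $B$ on $J$. It is continuous, has compact support and integrates to $0$. Its Fourier transform is
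\[
\hat\xi(\lambda)=\int_Je^{i\lambda\cdot B_u}\big(e^{-i\varphi_u}-1\big)\dd u,\qquad\varphi_u:=\kappa\lambda_1|b_J(u)|.
\]
Therefore
\[
\E|\hat\xi(\lambda)|^2=\int_J\!\int_Je^{-|\lambda|^2|u-v|^{2H}/2}\;
4\sin\frac{\varphi_u}2\sin\frac{\varphi_v}2\cos\frac{\varphi_u-\varphi_v}2\dd u\dd v.
\]
For $|\lambda|\le1/\kappa$ the numbers $\varphi_u$ have the same sign and $|\varphi_u|\le1/2$, so the integrand is non-negative. Restricting the integral to $u,v\in[5/4,7/4]$ with $|u-v|\le|\lambda|^{-1/H}$, we get $\E|\hat\xi(\lambda)|^2\ge c\kappa^2\lambda_1^2\min\{1,|\lambda|^{-1/H}\}$. By Plancherel's theorem and \eqref{psi},
\begin{equation}\label{L2}
\int_{\R^d}\E\xi(y)^2\dd y\ge c\kappa^2\left(1+\int_1^{1/\kappa}x^{d+1-1/H}\dd x\right)\ge c\psi(\kappa)^2.
\end{equation}

By Lemma A(i), $\E\xi(y)^8\le C\psi(\kappa)^8$. Also, $\xi(y)=0$ unless $\max_J|B|\ge|y|-1$. The Cauchy--Schwarz inequality gives
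\begin{equation}\label{mom}
\E|\xi(y)|^n\le C\psi(\kappa)^ne^{-c|y|^2},\qquad n=1,2,4.
\end{equation}
H\"older's inequality $\int\E\xi^2\le(\int\E|\xi|)^{2/3}(\int\E\xi^4)^{1/3}$, together with \eqref{L2} and \eqref{mom}, shows that $\int\E|\xi|\ge c\psi(\kappa)$. As $\int\xi=0$, we have $\int\E\xi_+=\frac12\int\E|\xi|$. In view of \eqref{mom} with $n=1$, there is $y_0$ with $|y_0|\le C$ and $\E\xi(y_0)_+\ge c\psi(\kappa)$. By \eqref{mom} with $n=2$ and the Paley--Zygmund inequality, for some $c_0$,
\begin{equation}\label{PZ}
\P\big(\xi(y_0)\ge c_0\psi(\kappa)\big)\ge c.
\end{equation}

The event in \eqref{PZ} has the form $\{B-y_0\in\mathcal S\}$ for a Borel set $\mathcal S$ of continuous paths on $J$, because $L_J(g)$ is defined pathwise from $B-g$. Write $B=\hat B_J+X$ on $J$, where $X_t=c_H\int_0^t(t-u)^{H-1/2}\dd W_u$ is independent of $\hat B_J$. The $C^2(J)$-norm of $\hat B_J$ is a.s.\ finite, and its law does not depend on $\kappa$. So by \eqref{PZ} and Fubini's theorem there is a deterministic $w_0$ with
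\[
\|w_0\|_{C^2(J)}\le C,\qquad\P(X+w_0\in\mathcal S)\ge c.
\]

Now let $\|w\|_{C^2(J)}\le K$. Extend $w_0-w$ to a $C^2$ function $\Phi$ on $[0,2]$ with $\Phi(0)=\Phi'(0)=0$ and $|\Phi''|\le C(K+1)$. In terms of the Riemann--Liouville integrals $\mathcal I^\alpha$,
\[
\Phi=\mathcal I^2\Phi''=\mathcal I^{H+1/2}\big(\mathcal I^{3/2-H}\Phi''\big).
\]
Hence $\Phi(t)=c_H\int_0^t(t-u)^{H-1/2}h(u)\dd u$ with $\|h\|_{L^2[0,2]}\le C(K+1)$. The Cameron--Martin theorem for $W$ and the Cauchy--Schwarz inequality yield
\[
\P(X+w\in\mathcal S)\ge e^{-\|h\|^2_{L^2}}\,\P(X+w_0\in\mathcal S)^2\ge p(K,H,d)>0.
\]

Finally, let $I=[s,s+r]$. Conditionally on $\cF_{s-r}$, the process $r^{-H}(B-g)(s-r+rt)$, $t\in J$, has the law of $X+w$, where $w(t)=r^{-H}(\hat B_I-g)(s-r+rt)$. On the event in the statement $\|w\|_{C^2(J)}\le K$. Local times on $I$ are $r^\beta$ times those of the rescaled process, and the lemma follows. \eop

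\end{document}
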